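\documentclass[11pt, letterpaper]{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\diam}{diam}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calC}{\mathcal{C}}

\begin{document}
\title{A Short Proof of the Minimality of the Brownian Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A metric space is \emph{minimal for conformal dimension} when no quasisymmetric
map lowers its Hausdorff dimension. Binder, Hakobyan and Li proved that the graph
of linear Brownian motion almost surely has this property. We give a short
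elementary proof. The graph contains carpets of Bedford--McMullen type with
dimension arbitrarily close to $3/2$, and these carpets are minimal by H\"older's
inequality applied to columns of squares. The proof uses neither modulus nor
local time, and constructs no measures.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A homeomorphism $f:X\to Y$ of metric spaces is \emph{quasisymmetric} if there is
a homeomorphism $\eta$ of $[0,\infty)$ such that, for $x,y,z\in X$ and $t>0$,
\[
d_X(x,y)\le t\,d_X(x,z)\quad\Longrightarrow\quad
d_Y(f(x),f(y))\le \eta(t)\,d_Y(f(x),f(z)).
\]
We then also call $f$ \emph{$\eta$-quasisymmetric}.

\subsection{Conformal dimension}
The \emph{conformal dimension} $\dim_C X$, which goes back to Pansu \cite{Pan89},
is the largest number that bounds the Hausdorff dimension $\dim_H f(X)$ from below
for all quasisymmetric maps $f$ of $X$. The space is \emph{minimal} when
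$\dim_C X=\dim_H X$. We refer to \cite{MT10} for the general theory. Several
natural random spaces fail to be minimal, among them fractal percolation
\cite{RS21}, the Brownian sphere \cite{MiT26a} and the Brownian tree
\cite{MiT26b}.

\subsection{Main result}
Let $W$ be a standard one-dimensional Brownian motion. For $I\subset[0,\infty)$
write $\Gamma(I)=\{(t,W(t)):t\in I\}$, with the Euclidean metric. Our purpose is
to reprove the following theorem of Binder, Hakobyan and Li, who state it for the
whole graph, $I=[0,\infty)$, in \cite[Theorem 1.1]{BHL25}.

\begin{Theorem}\label{main}
Almost surely, for every nondegenerate interval $I\subset[0,\infty)$,
\[
\dim_C\Gamma(I)=\dim_H\Gamma(I)=3/2.
\]
\end{Theorem}

\subsection{Earlier lower bounds}
The classical obstruction to lowering dimension is a large family of curves
\cite{Pan89,Tys00,BT01}. Hakobyan \cite{Hak10} showed that the curves may be
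replaced by sets of conformal dimension one, if these carry a family of measures
with positive Fuglede modulus. The proof in \cite{BHL25} follows this route. It
establishes a local version of Hakobyan's criterion, together with lower bounds
for the conformal dimension of Cantor-like sets. It then builds a measure on the
graph from local time, discards the points where the path moves slowly,
constructs vertical Cantor sets in the remainder, and estimates the modulus of
the resulting family.

None of these steps is needed here. We replace them by Theorems \ref{carpet} and
\ref{embed} below, each of which is proved from first principles.

\subsection{Minimality of carpets with uniform fibers}
All rectangles are closed and nondegenerate, with sides parallel to the axes.
Rectangles or intervals are \emph{non-overlapping} if their interiors are
disjoint. Fix integers $\ell\ge2$ and $2\le k\le\ell^2$. Horizontal cuts divide a
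rectangle into $\ell$ congruent pieces, which we call its \emph{rows}.

Start from any rectangle $R_0$, of generation $0$. In every row of every
rectangle $R$ of generation $n$, place $k$ non-overlapping rectangles that are as
tall as the row and $\ell^{-2}$ times as wide as $R$. These form generation
$n+1$. Their horizontal positions are otherwise arbitrary. If $K_n$ is the union
of the rectangles of generation $n$, we call the compact set $K=\bigcap_n K_n$ an
\emph{$(\ell,k)$-carpet}.

\begin{Theorem}\label{carpet}
Every $(\ell,k)$-carpet $K$ satisfies
\[
\dim_C K=\dim_H K=1+\frac{\log k}{2\log \ell}.
\]
\end{Theorem}

When the rectangles are aligned with a grid, $K$ is a Bedford--McMullen set with
uniform fibers, and its minimality is proved by modulus methods in
\cite[Section 4]{BHL25}. Our proof cuts the rectangles into squares, as McMullen
does in \cite{McM84}. The point is that each square is crossed from bottom to top
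by $k$ columns of smaller squares, and consecutive squares of a column share a
point of $K$. A column can therefore do the work of a curve. This gives a single
inequality between image diameters, Lemma \ref{children}, which can be iterated.

Applying H\"older's inequality along many parallel chains is the length--area
argument familiar from \cite{Pan89,BT01}. Inequalities like that of Lemma
\ref{children}, but with an exponent less than one and for a single Cantor set,
are used in \cite{Hak10,BHL25}. See also \cite{EB23}, where discrete modulus
yields lower bounds for $\dim_C$ of quasi-self-similar spaces.

\subsection{Carpets in the Brownian graph}
In \cite{BHL25} the carpets serve as a model for the Brownian graph. We use them
as actual subsets of it.

\begin{Theorem}\label{embed}
For each integer $M\ge2$ there is an integer $b\ge2$ such that, almost surely,
$\Gamma(I)$ contains a $(b^M,b^{M-1})$-carpet for every nondegenerate interval
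$I\subset[0,\infty)$.
\end{Theorem}

The closest earlier work is that of Doherty and Miller \cite[Section 2]{DM23} on
Sobolev removability. Using the Ray--Knight theorem, they find nested upcrossing
boxes of random widths along the graph, with at least $c\ell$ boxes in each row.
Liu \cite[Section 3]{Liu26} adds an upper bound on the widths in order to prove
conformal non-removability. Our induction on the number of generations is the one
used in \cite{DM23}, and is a standard device in fractal percolation and
branching processes \cite{CCD88,PD91}. The difference is that we ask for only
$\ell^{1-1/M}$ rectangles in each row. With this concession, the reflection
principle and $M+1$ independent attempts take the place of local time. No result
of these papers is assumed.

\subsection{Structure of the paper}
Section \ref{prelim} lists everything that we use without proof. Theorem
\ref{carpet} is proved in Section \ref{det}, and Theorems \ref{embed} and
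\ref{main} in Section \ref{prob}. Section \ref{remarks} contains a remark and a
question.

\section{Preliminaries}\label{prelim}

\subsection{Dimension and quasisymmetries}
Restrictions of quasisymmetric maps are quasisymmetric, so
$\dim_C A\le\dim_C X$ when $A\subset X$. Bi-Lipschitz maps preserve both $\dim_H$
and $\dim_C$. If $Y$ is compact and $\dim_H Y<p$, then $Y$ has finite open covers
$\{V_i\}$ with $\sum_i(\diam V_i)^p$ arbitrarily small: enlarge the sets of an
efficient cover slightly and take a finite subcover.

Quasisymmetry will enter only through the following standard estimate.

\begin{Lemma}\label{qs}
Let $f:X\to Y$ be $\eta$-quasisymmetric and put $H=2\eta(6)$. If $A,B\subset X$
intersect, $0<\diam B<\infty$ and $\diam A\le2\diam B$, then
\[
\diam f(A)\le H\diam f(B).
\]
\end{Lemma}

\begin{proof}
Take $x\in A\cap B$, and $z\in B$ with $d_X(x,z)\ge\frac13\diam B$. Every
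$y\in A$ satisfies $d_X(x,y)\le6\,d_X(x,z)$, and hence
$d_Y(f(x),f(y))\le\eta(6)\diam f(B)$.
\end{proof}

\subsection{Brownian motion}
We use four textbook facts.
\begin{enumerate}
\item \emph{Scaling.} For $r>0$, the process $u\mapsto W(r^2u)/r$ is a standard
Brownian motion.
\item \emph{Strong Markov property} \cite[Theorem 2.16]{MP10}. If $\tau$ is an
almost surely finite stopping time, then $W(\tau+\cdot)-W(\tau)$ is a standard
Brownian motion independent of the past up to time $\tau$.
\item \emph{Reflection principle} \cite[Theorem 2.21]{MP10}. For $x\in\R$ and
$t>0$,
\begin{equation}\label{reflection}
\PP\big(x\notin W([0,t])\big)=\PP\big(|W(t)|<|x|\big)\le |x|/\sqrt t .
\end{equation}
In particular, all the hitting times below are almost surely finite.
\item \emph{Upper bound} \cite[Theorem 4.29]{MP10}. Almost surely
$\dim_H\Gamma([0,\infty))\le3/2$. This is the easy half of the dimension formula,
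which follows from local H\"older continuity of every order less than $1/2$.
\end{enumerate}

\section{Carpets are minimal}\label{det}

In this section we prove Theorem \ref{carpet}. After an affine change of each
coordinate we may assume that $R_0=[0,1]^2$. Let $f:K\to Y$ be
$\eta$-quasisymmetric, let $H$ be as in Lemma \ref{qs}, and fix $p$ with
\[
1<p<d:=1+\frac{\log k}{2\log\ell}.
\]
Then $k>\ell^{2(p-1)}$. Keeping only the generations divisible by $s$ exhibits
$K$ as an $(\ell^s,k^s)$-carpet, and changes neither $d$ nor $H$. Taking $s$
large, we may therefore assume that
\begin{equation}\label{large}
k\ge H^p m^{p-1},\qquad\text{where } m=\ell^2 .
\end{equation}

\subsection{Cells and columns}
A rectangle of generation $n\ge1$ has width $m^{-n}$ and height $\ell^{-n}$. Cut
it into $\ell^n$ closed squares of side $m^{-n}$, and call these the \emph{cells}
of generation $n$. Cells of the same generation do not overlap, and they cover
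$K$. Moreover:
\begin{equation}\label{cross}
\text{every horizontal segment joining the vertical sides of a cell meets $K$.}
\end{equation}
Indeed, such a segment joins the vertical sides of a rectangle of the
construction. It lies in a row of that rectangle, so it contains a segment
joining the vertical sides of a rectangle of the next generation. Continuing, we
obtain nested compact segments whose common point belongs to $K$.

Let $Q$ be a cell cut from a rectangle $R$ of generation $n\ge1$. The rows of $R$
have height $\ell^{-n-1}=\ell^{n-1}m^{-n}$, an integer multiple of $m^{-n}$, so
$Q$ lies in one row. Each of the $k$ rectangles $R'$ of generation $n+1$ in that
row meets $Q$ in a \emph{column} $Q\cap R'$. A column is a stack of $m$ cells of
generation $n+1$, reaching from the bottom of $Q$ to its top. The $km$ cells in
these columns are the \emph{children} of $Q$.

For $A\subset\R^2$ write $D(A)=\diam f(A\cap K)$.

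\begin{Lemma}\label{children}
For every cell $Q$,
\[
D(Q)^p\le\sum_{Q'\text{ a child of }Q}D(Q')^p .
\]
\end{Lemma}

\begin{proof}
Let $C$ be a column of $Q$, with cells $Q_1,\dots,Q_m$ listed from bottom to top.
By \eqref{cross}, $K$ meets the bottom and the top of $C$, so
$\diam(Q\cap K)\le2\diam(C\cap K)$. Lemma \ref{qs} gives $D(Q)\le HD(C)$. Again
by \eqref{cross}, $Q_j$ and $Q_{j+1}$ share a point of $K$, so
$D(C)\le\sum_jD(Q_j)$. H\"older's inequality and \eqref{large} now yield
\[
D(Q)^p\le H^pm^{p-1}\sum_{j=1}^mD(Q_j)^p\le k\sum_{j=1}^mD(Q_j)^p .
\]
Sum over the $k$ columns and divide by $k$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{carpet}]
There are $(km)^n$ cells of generation $n$, so $\dim_H K\le d$. Since $f$ and
$p\in(1,d)$ are arbitrary, it remains to show that $\dim_H Y\ge p$.

Fix a cell $Q_0$ of generation $1$. By \eqref{cross}, $D(Q_0)>0$. Let
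$V_1,\dots,V_N$ be nonempty open sets covering $Y$, and put $U_i=f^{-1}(V_i)$.
Each $U_i$ contains $Q\cap K$ for some cell $Q$, so it has positive diameter.
Since also $\diam U_i\le2$, we can choose $n_i\ge1$ with
\[
m^{-n_i}\le\diam U_i\le2m\cdot m^{-n_i}.
\]
For each $i$, \emph{mark} the cells of generation $n_i$ that meet $U_i$. They lie
in a square of side $(2m+2)m^{-n_i}$, so there are at most $(2m+2)^2$ of them. By
Lemma \ref{qs}, each of them satisfies $D(Q)\le H\diam V_i$.

Start with the family $\{Q_0\}$, and keep replacing unmarked cells by their
children. This process never passes generation $n^*=\max_i n_i$. Indeed, a cell
of generation $n^*$ descended from $Q_0$ meets $K$, hence meets some $U_i$, and
then its ancestor of generation $n_i$ (possibly the cell itself) is marked. So we
end with a finite family of non-overlapping marked cells. By Lemma
\ref{children}, no replacement decreases the sum of $D(Q)^p$ over the family.
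Therefore
\[
0<D(Q_0)^p\le\sum_{Q\text{ marked}}D(Q)^p
\le(2m+2)^2H^p\sum_{i=1}^N(\diam V_i)^p .
\]
As this holds for every finite open cover of the compact space $Y$, we conclude
that $\dim_H Y\ge p$.
\end{proof}

\section{The Brownian graph contains large carpets}\label{prob}

\subsection{Choosing the constants}
Fix $M\ge2$. Define stopping times by $S_0=0$ and
\[
S_{i+1}=1+\inf\{t\ge S_i: W([S_i,t])\supset[0,1]\}.
\]
Thus, after time $S_i$, we wait until $W$ has visited both $0$ and $1$, and then
for one more unit of time. Choose a number $T\ge1$, and after it an integer $b$,
such that
\begin{equation}\label{T}
\PP(S_{M+1}>T)\le\tfrac14,\qquad b\ge4\,(12\sqrt T+1)^{M+1}.
\end{equation}
Set
\[
\ell=b^M,\qquad k=b^{M-1},\qquad \delta=T/\ell^2,\qquad q=12k\sqrt\delta+1/k .
\]
Then $\delta\le1$ and $q\le(12\sqrt T+1)/b$, so
\begin{equation}\label{q}
\ell\,q^{M+1}\le\tfrac14 .
\end{equation}

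\subsection{Paths whose graphs contain a carpet}
Let $\calC$ be the space of continuous functions $w:[0,T]\to\R$ with $w(0)=0$,
with the uniform norm. If $w$ is continuous on $[t,t+\delta]$, define its
magnification $w^t\in\calC$ by
\[
w^t(u)=\ell\,\big(w(t+u/\ell^2)-w(t)\big),\qquad 0\le u\le T .
\]
Given $G\subset\calC$, we call the interval $[t,t+\delta]$ a \emph{$G$-visit} of
$w$ to the level $a$ if $w(t)=a$ and $w^t\in G$. Let $\Phi(G)$ be the set of
$w\in\calC$ that make, within $[0,T]$, at least $k$ non-overlapping $G$-visits to
each of the levels $0,1/\ell,\dots,(\ell-1)/\ell$. Visits to different levels are
allowed to overlap. Put
\[
G_0=\calC,\qquad G_{n+1}=\Phi(G_n),\qquad G_\infty=\bigcap_{n\ge0}G_n .
\]

\begin{Lemma}\label{paths}
The sets $G_n$ are closed and decreasing. The graph of every $w\in G_\infty$
contains an $(\ell,k)$-carpet.
\end{Lemma}

\begin{proof}
The sets decrease because $G_1\subset G_0$ and $\Phi$ preserves inclusions.
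Suppose that $G$ is closed and that $w_j\in\Phi(G)$ converge to $w$. Pass to a
subsequence along which the starting times of all $k\ell$ visits converge. If
$t_j\to t$, then $w_j(t_j)\to w(t)$ and $w_j^{t_j}\to w^t$, and limits of
non-overlapping intervals do not overlap. Hence $w\in\Phi(G)$. By induction every
$G_n$ is closed.

Now let $w\in G_\infty$. For every $j$ it makes the required $k\ell$ $G_j$-visits.
Passing to a subsequence in the same way, we obtain limit intervals that are
$G_n$-visits for every $n$, since $G_n$ is closed and contains $G_j$ for
$j\ge n$. Thus $w\in\Phi(G_\infty)$.

Take $R_0=[0,T]\times[0,1]$. If $[t,t+\delta]$ is one of the $k\ell$
$G_\infty$-visits just found, at the level $a$, then the map
\[
(u,y)\mapsto(t+u/\ell^2,\;a+y/\ell)
\]
sends $R_0$ onto $[t,t+\delta]\times[a,a+1/\ell]$, and sends the graph of $w^t$
into the graph of $w$. These images of $R_0$ form generation $1$. Since each
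$w^t$ again lies in $G_\infty$, we can repeat the construction inside each of
them, and so on. Every rectangle obtained has its lower left corner on the graph
of $w$. The graph is closed and the diameters of the rectangles tend to zero, so
it contains the resulting carpet.
\end{proof}

\subsection{The inductive estimate}
We abbreviate $W|_{[0,T]}\in G$ to $W\in G$. For closed $G$, the limiting argument
above shows that making $k$ non-overlapping $G$-visits to a given level within a
given compact interval is a closed condition on the path. In particular the
events below are measurable.

\begin{Lemma}\label{step}
If $G\subset\calC$ is closed and $\PP(W\in G)\ge\frac12$, then
$\PP(W\in\Phi(G))\ge\frac12$.
\end{Lemma}

\begin{proof}
\emph{One attempt.} We first show that
\begin{equation}\label{attempt}
\PP\big(W\text{ makes $k$ non-overlapping $G$-visits to $0$ within }[0,1]\big)
\ge1-q .
\end{equation}
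Let $\tau_0=0$ and $\tau_{i+1}=\inf\{t\ge\tau_i+\delta:W(t)=0\}$. The
magnification $W^{\tau_i}$ is determined by the path up to time $\tau_{i+1}$. By
the strong Markov property and scaling, the $W^{\tau_i}$ are therefore
independent copies of $W|_{[0,T]}$. The number $Z$ of indices $0\le i<4k$ with
$W^{\tau_i}\in G$ is thus binomial, with mean at least $2k$ and variance at most
$k$. Chebyshev's inequality gives $\PP(Z<k)\le1/k$.

By the Markov property at time $\delta$ and \eqref{reflection},
\[
\PP(\tau_1>\delta+t)\le\EE|W(\delta)|/\sqrt t\le\sqrt{\delta/t},
\]
so $\EE\min(\tau_1,1)\le\delta+\int_0^1\sqrt{\delta/t}\,dt\le3\sqrt\delta$. Each
gap $\tau_{i+1}-\tau_i$ has the law of $\tau_1$, and $\min(\cdot,1)$ is
subadditive on $[0,\infty)$. Hence
\[
\PP(\tau_{4k}>1)\le\EE\min(\tau_{4k},1)\le4k\,\EE\min(\tau_1,1)\le12k\sqrt\delta .
\]
If $Z\ge k$ and $\tau_{4k}\le1$, then $k$ of the intervals
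$[\tau_i,\tau_i+\delta]$ are visits of the required kind. This proves
\eqref{attempt}.

\emph{Repeated attempts.} Fix a level $a\in[0,1]$ and let
$\sigma_i=\inf\{t\ge S_i:W(t)=a\}$. The definition of $S_{i+1}$ gives
$\sigma_i+1\le S_{i+1}\le\sigma_{i+1}$. By the strong Markov property, the
processes
\[
W(\sigma_i+u)-a,\quad 0\le u\le1,\qquad i=0,\dots,M,
\]
are independent standard Brownian motions. Apply \eqref{attempt} to each of them.
Outside an event of probability at most $q^{M+1}$, one of the intervals
$[\sigma_i,\sigma_i+1]\subset[0,S_{M+1}]$ contains $k$ non-overlapping $G$-visits
of $W$ to $a$. A union bound over the $\ell$ levels, together with \eqref{T} and
\eqref{q}, gives
\[
\PP(W\notin\Phi(G))\le\PP(S_{M+1}>T)+\ell\,q^{M+1}\le\tfrac12 .\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems \ref{embed} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{embed}]
By Lemma \ref{step} and induction, $\PP(W\in G_n)\ge\frac12$ for all $n$. The
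sets $G_n$ decrease, so $\PP(W\in G_\infty)\ge\frac12$.

It suffices to treat the countably many intervals $I$ with rational endpoints.
Inside such an $I$ fix infinitely many disjoint intervals $[t_j,t_j+r_j^2T]$ with
$r_j>0$. The processes
\[
\big(W(t_j+r_j^2u)-W(t_j)\big)/r_j,\qquad 0\le u\le T,
\]
are independent standard Brownian motions, so almost surely one of them belongs
to $G_\infty$. By Lemma \ref{paths} its graph contains an $(\ell,k)$-carpet. The
map $(u,y)\mapsto(t_j+r_j^2u,\,W(t_j)+r_jy)$ takes this carpet to an
$(\ell,k)$-carpet in $\Gamma(I)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Almost surely, $\dim_H\Gamma([0,\infty))\le3/2$ and the conclusion of Theorem
\ref{embed} holds for all $M\ge2$. On this event, Theorem \ref{carpet} and the
monotonicity of $\dim_C$ give
\[
1+\frac{M-1}{2M}\le\dim_C\Gamma(I)\le\dim_H\Gamma(I)\le\frac32
\]
for every $M\ge2$ and every nondegenerate interval $I$. Let $M\to\infty$.
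\end{proof}

\section{Remarks and open problems}\label{remarks}

\begin{Remark}\label{general}
We took $m=\ell^2$ because it matches Brownian scaling and makes the cells exact
squares. Suppose instead that the widths shrink by any fixed factor $m>\ell$, and
that $1<p<1+\log_mk$. Give the cells of generation $n$ the height $h_n$, where
$h_n$ is the integer power of $\ell$ in $(m^{-n}/\ell,\,m^{-n}]$. Use Lemma
\ref{qs} with $2\ell$ in place of $2$, so that $H=2\eta(6\ell)$. Choose $s$ with
$k^s\ge H^p(\ell m^s)^{p-1}$, then $n_0$ with $m^{-n_0}\le\ell^{-n_0-s}$, and keep
only the generations $n_0,n_0+s,n_0+2s,\dots$. Every cell now has $k^s$ columns,
each made of at most $\ell m^s$ children. The argument of Section \ref{det}
applies with only the bound on the number of marked cells changed, and gives
$\dim_CK=1+\log_mk$. For $k\ge2$ this recovers \cite[Theorem 1.2]{BHL25} as well.
\end{Remark}

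Large level sets alone do not make the graph of a continuous function minimal, as
Romney showed \cite{Rom24}. Containing carpets of nearly full dimension does. Our
way of finding them depends on the Markov property, which suggests the following
problem.

\begin{Question}
Does the graph of fractional Brownian motion with Hurst index $\alpha\in(0,1)$
almost surely contain carpets as in Remark \ref{general}, with
$m=\ell^{1/\alpha}$ and with dimension arbitrarily close to $2-\alpha$?
\end{Question}

A positive answer would imply that these graphs are minimal too.

\end{document}
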